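\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
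\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tS}{\widetilde{\Sigma}}

\title[Moduli of parabolic bundles as linear systems]{Moduli of parabolic bundles as linear systems on a flag bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alvarenga, Kaur and Loray identified the moduli space of rank $3$ parabolic bundles with trivial determinant on a one-pointed elliptic curve with the flag variety $\PP(T\PP^2)$. We extend this description to every genus $g\ge1$, rank, determinant, number of marked points and choice of weights. The moduli space is the image of an explicit flag bundle over a Grassmannian, under a linear system with prescribed multiplicity along one smooth subvariety. We deduce that distinct chambers give the same compactification in exactly two cases. In genus one we also determine, for all chambers, when Tu's map is a morphism and when it is a fibre bundle.
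\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g\ge1$ with distinct marked points $p_1,\dots,p_m$, $m\ge1$. We consider bundles $E$ of rank $n\ge2$ with fixed determinant $\xi$ and a flag $V_{i1}\subset\dots\subset V_{in}=E_{p_i}$ at each $p_i$. \emph{Weights} are rational numbers $\mu=(\mu_{ij})$ with
\begin{equation}\label{eq:alcove}
\mu_{i1}\ge\mu_{i2}\ge\dots\ge\mu_{in}\ge\mu_{i1}-1\qquad(1\le i\le m),
\end{equation}
and $M^\mu$ is the Mehta--Seshadri moduli space of $\mu$-semistable objects \cite{MS}. Equalities in \eqref{eq:alcove} account for partial flags, and in particular for bundles without parabolic structure. We call $\mu$ \emph{interior} if all the inequalities are strict, and \emph{generic} if moreover every semistable object is stable.

Alvarenga, Kaur and Loray \cite{AKL} treat the case $(g,n,m)=(1,3,1)$. Their main theorem says that the two chambers give the same compactification of the locus of bundles stable for both, that Tu's map to the moduli space of semistable bundles is the projection $\PP(T\PP^2)\to\PP^2$, and that the boundary is a triple cover of $\PP^2$. In rank $2$ and genus one, Fern\'andez Vargas \cite{FV} had obtained $\PP^1\times\PP^1$ for two points, and a chamber with moduli space $(\PP^1)^m$ is used in \cite{FLM}. For $g\ge2$, Boden and Yokogawa \cite{BY} proved that the moduli spaces with full flags are rational but, as \cite{AKL} points out, without an explicit description of their geometry. We give a description valid for all $g\ge1$, $n$, $m$, $\xi$ and $\mu$. We then find the exact range in which the first two assertions of \cite{AKL} remain true.

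\subsection{Description of the geometry of the moduli space}
By Hecke modifications and a translation of the weights (Section \ref{sec:hecke}), every moduli space can be written as $M^\mu$ with
\begin{equation}\label{eq:norm}
\deg\xi=1-ng,\qquad \sum_{i,j}\mu_{ij}=ng-1 .
\end{equation}
Put $H=H^1(X,\xi)$, of dimension $(n+1)g-2$, and $H_i=H^1(X,\xi(-p_i))$. The natural surjection $\pi_i:H_i\to H$ has one-dimensional kernel. The linear system $|K_X\otimes\xi^{-1}(p_i)|$ maps $X$ to the space $\PP(H_i)$ of lines in $H_i$. Define
\[
Y=\bigl\{(W,(V_{ij})) : W\in\Gr(n-1,H),\ \ V_{i1}\subset\dots\subset V_{in}=\pi_i^{-1}(W)\bigr\},
\]
where $\dim V_{ij}=j$. Let $\Sigma\subset Y$ be the closure of the locus where $(V_{11},\dots,V_{m1})$ is the image of a point of $X\setminus\{p_1,\dots,p_m\}$ in $\prod_i\PP(H_i)$. For integers $\lambda=(\lambda_{ij})$ let $\cO_Y(\lambda)=\bigotimes_{i,j}(V_{ij}/V_{i,j-1})^{-\lambda_{ij}}$. We set $\cI_\Sigma^{\,c}=\cO_Y$ for $c\le0$, and
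\[
c(\mu)=\mu_{11}+\mu_{21}+\dots+\mu_{m1}-1 .
\]

\begin{THM}\label{thmA}
The subvariety $\Sigma$ is smooth and irreducible, of codimension $(n+1)(g-1)+m(n-1)-1$. For all weights satisfying \eqref{eq:alcove} and \eqref{eq:norm},
\[
M^\mu\;\cong\;\Proj\bigoplus_{k}H^0\bigl(Y,\ \cO_Y(k\mu)\otimes\cI_\Sigma^{\,kc(\mu)}\bigr),
\]
where $k\ge0$ runs over the integers with $k\mu$ integral. The resulting map $Y\dashrightarrow M^\mu$ is birational if $\mu$ is interior.
\end{THM}

For $g=1$ we have $W=H$, so $Y=\Fl_n^m$ is a product of complete flag varieties. For $(g,n,m)=(1,3,1)$ it is $\PP(T\PP^2)$, and $\Sigma$ is the preimage of a plane cubic. This is the pair found in \cite{AKL}.

In rank $2$ without parabolic structure, the description of theta functions as forms with prescribed multiplicity along a curve is due to Bertram \cite{Be} and Thaddeus \cite{Th}. We use their idea of modifying a family of extensions along an exceptional divisor. The parametrisation by a Grassmannian of extensions goes back to Newstead \cite{Ne}. In higher rank, theta functions have been related to moduli of pairs \cite{RV} and to polydifferentials \cite{SF}. The point of Theorem \ref{thmA} is that one birational model and one smooth centre suffice in every rank and for all weights at once. We do not treat genus zero, for which see \cite{Ba,MY}.

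\subsection{Comparison of the compactifications}
For generic $\mu$ and $\nu$, the spaces $M^\mu$ and $M^\nu$ both compactify the locus of objects stable for the two weights. This gives a birational map $\Psi:M^\mu\dashrightarrow M^\nu$, whose structure across a single wall is described in \cite{BH,BY}. Let $\tY$ be the blow-up of $Y$ along $\Sigma$.

\begin{THM}\label{thmB}
\leavevmode
\begin{enumerate}
\item Let $\mu,\nu$ be generic weights which do not have the same stable objects. Then $\Psi$ is an isomorphism if and only if $\Sigma$ is a divisor, that is, $g=1$ and $(n,m)=(3,1)$ or $(2,2)$.
\item Let $g=1$ and $m(n-1)\ge3$. Then $Y$ and $\tY$ are both among the spaces $M^\mu$. Moreover, the spaces $M^\mu$ are exactly the models $\Proj\bigoplus_kH^0(\tY,kD)$ of the nonzero effective divisors $D$ on $\tY$.
\end{enumerate}
\end{THM}

\subsection{Tu's map}
Let $g=1$, and let the determinant now have any degree $d$. Tu \cite{Tu} identified the moduli space of semistable bundles with a complete linear system $\PP^{h-1}$ of degree $h=\gcd(n,d)$ on $X$. Assume $h\ge2$, and let $\check X\subset\PP^{h-1}$ be the hypersurface of non-reduced divisors. Forgetting the flags gives a rational map $\Pi:M^\mu\dashrightarrow\PP^{h-1}$. Let $\alpha_{ij}=\mu_{ij}-\frac1n\sum_l\mu_{il}$ be the centred weights. Write $\langle y\rangle$ for the representative of $y$ modulo $\Z$ in $(0,1]$.

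\begin{THM}\label{thmC}
Let $g=1$ and $h\ge2$, and let $\mu$ be generic.
\begin{enumerate}
\item The map $\Pi$ is a morphism if and only if
\begin{equation}\label{eq:star}
\sum_{i=1}^m(\alpha_{i1}+\dots+\alpha_{ir})<\langle rd/n\rangle\qquad\text{for all } 0<r<n .
\end{equation}
\item In that case $\Pi$ is flat, and its fibres are irreducible normal local complete intersections. Outside $\check X$ it is analytically locally trivial, with fibre the GIT quotient of $\Fl(\C^h\otimes\C^{n/h})^m$ by the diagonal torus of $\mathrm{SL}_h$. It has a simultaneous resolution over the $S_h$-cover $X^{h-1}\to\PP^{h-1}$.
\item Suppose that $n$ divides $d$ and that, for some $i$,
\begin{equation}\label{eq:flag}
\alpha_{i2}+\sum_{l\ne i}\alpha_{l1}<0\qquad\text{or}\qquad\alpha_{i,n-1}+\sum_{l\ne i}\alpha_{ln}>0 .
\end{equation}
Then $\Pi$ is isomorphic to the bundle $\Fl(T\PP^{n-1})\times\Fl_n^{m-1}\to\PP^{n-1}$. In every other case in which $\Pi$ is a morphism, all its fibres over $\check X$ are singular.
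\end{enumerate}
\end{THM}

For $n=3$, $m=1$, $d=0$, condition \eqref{eq:flag} reads $\alpha_{12}\ne0$, so it holds in both chambers of \cite{AKL}. Their triple cover is generalised in Remark \ref{rem:cover}.

\section{The moduli space of parabolic bundles}

In this section $\xi$ has any degree. We fix notation, count the objects having a subbundle of given type, and recall how $M^\mu$ is recovered from theta functions.

\subsection{Parabolic bundles and Hecke modifications}\label{sec:hecke}
Let $\cP$ be the stack of rank $n$ bundles with full flags at the $p_i$ whose determinant is the point $\xi$ of the Picard scheme. It is smooth and irreducible, of dimension $(n^2-1)(g-1)+m\binom n2-1$.

A subbundle $E'\subset E$ has a \emph{type}, consisting of $\deg E'$ and the sets
\[
J_i=\{j: E'_{p_i}\cap V_{ij}\ne E'_{p_i}\cap V_{i,j-1}\}.
\]
Its parabolic degree is $\pardeg E'=\deg E'+\sum_i\sum_{j\in J_i}\mu_{ij}$. Adding a constant to the weights at a point does not affect stability, so we always assume $\pardeg E=0$. Then $E$ is semistable (resp.\ stable) if $\pardeg E'\le0$ (resp.\ $<0$) for all subbundles $0\ne E'\ne E$. We denote the semistable locus by $\cP^\mu$.

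For integers $k$ and $\lambda=(\lambda_{ij})$ with $k\deg\xi+\sum\lambda_{ij}=0$, consider the line bundle
\[
\cL_{k,\lambda}=\bigl(\det R\Gamma(E)\otimes(\det E_{p_1})^{g-1}\bigr)^{-k}\otimes\bigotimes_{i,j}(V_{ij}/V_{i,j-1})^{-\lambda_{ij}}
\]
on $\cP$. Scalar automorphisms act trivially on it. Since the determinant is fixed, the line bundle $\det E_x$ on $\cP$ does not depend on $x\in X$.

The \emph{Hecke modification} at $p_i$ replaces $E$ by $\ker(E\to E_{p_i}/V_{i,n-1})$ with its induced flag, and the weights at $p_i$ by $(\mu_{in}+1,\mu_{i1},\dots,\mu_{i,n-1})$. It is an isomorphism onto the stack for $\xi(-p_i)$ and it preserves (semi)stability \cite[\S5]{BY}. It permutes the graded pieces of the flag cyclically, and divides $\det R\Gamma(E)$ by $V_{in}/V_{i,n-1}$. Hence it preserves $\cL_{k,\lambda}$, if the $i$th row of $\lambda$ is replaced by $(\lambda_{in}+k,\lambda_{i1},\dots,\lambda_{i,n-1})$.

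After Hecke modifications we may assume $\mu_{i1}-\mu_{in}<1$ for all $i$. Forgetting those $V_{ij}$ with $\mu_{ij}=\mu_{i,j+1}$ then presents $\cP^\mu$ as a flag bundle over a stack of semistable parabolic bundles in the sense of \cite{MS}. By definition $M^\mu$ is the moduli space of the latter. Conversely, any moduli space with fixed determinant arises in this way, and by Hecke modifications and their inverses we can reach \eqref{eq:norm}. Real weights give nothing new, because the walls are rational.

The space $M^\mu$ is a normal projective GIT quotient, and $\cL_{k,k\mu}$ descends to an ample line bundle on it for sufficiently divisible $k>0$ (see \cite[\S3]{SZ}, for any genus). Thus
\begin{equation}\label{eq:git}
M^\mu=\Proj\bigoplus_kH^0(\cP^\mu,\cL_{k,k\mu}).
\end{equation}
For generic $\mu$, the space $M^\mu$ is smooth. It carries a universal family, which we normalise by trivialising $V_{11}$.

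\subsection{Subbundles of given type}
Fix a type of subbundle $0\ne E'\ne E$. Let $r',d'$ and $r'',d''$ be the ranks and degrees of $E'$ and $E''=E/E'$. Let $N$ be the number of triples $(i,a,b)$ with $a\in J_i$, $b\notin J_i$ and $a<b$.

\begin{lem}\label{lem:dim}
The stack of pairs $E'\subset E$ of this type, with $E\in\cP$, is smooth over $\Pic^{d'}(X)$ via $\det E'$, with irreducible fibres. Its dimension is
\[
\dim\cP+r'd''-r''d'-r'r''(g-1)-N .
\]
\end{lem}

\begin{proof}
Such a pair is given by $\det E'$, bundles $E'$ and $E''$ with prescribed determinants, an extension, and flags in a smooth irreducible stratum of codimension $N$. The extensions form a vector bundle stack of dimension $-\chi(E''^*\otimes E')=r'd''-r''d'+r'r''(g-1)$. The other data contribute $g$, $(r'^2-1)(g-1)-1$, $(r''^2-1)(g-1)-1$ and $m\binom n2-N$. These add up to the stated dimension.
\end{proof}

\begin{cor}\label{cor:codim}
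The complement of $\cP^\mu$ has codimension at least $g$. In particular $M^\mu$ is not empty. For interior $\mu$, the same bound holds for the non-stable locus.
\end{cor}

\begin{proof}
If $\pardeg E'>0$, then
\[
r'd''-r''d'<\sum_i\sum_{a\in J_i,\ b\notin J_i}(\mu_{ia}-\mu_{ib})\le N .
\]
If $\mu$ is interior and $\pardeg E'\ge0$, the first inequality is weak and the second is strict. In both cases Lemma \ref{lem:dim} gives codimension at least $1+r'r''(g-1)\ge g$. Locally on $\cP$ only finitely many such types occur.
\end{proof}

\subsection{Elementary modifications and theta functions}

\begin{lem}\label{lem:mod}
Let $\cE$ be a family in $\cP$ over a regular scheme $S$, and $D\subset S$ a regular irreducible divisor. Let $E'\subset\cE|_{X\times D}$ be a subbundle of constant type, and $\widetilde\cE\subset\cE$ the subsheaf of sections whose restriction lies in $E'$. Then the flags over $S\setminus D$ extend to make $\widetilde\cE$ a family in $\cP$. The identification over $S\setminus D$ extends to
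\[
\cL_{k,\lambda}(\widetilde\cE)=\cL_{k,\lambda}(\cE)(-wD),\qquad w=k\deg E'+\sum_i\sum_{j\in J_i}\lambda_{ij}.
\]
\end{lem}

\begin{proof}
The sheaf $\widetilde\cE$ is locally free. Let $t$ be a local equation of $D$. Choose a local frame $v_1,\dots,v_n$ of $\cE_{p_i}$ adapted to the flag, such that the $v_j$ with $j\in J_i$ span $E'_{p_i}$ along $D$. The vectors $v_j$ for $j\in J_i$ and $tv_j$ for $j\notin J_i$ form a frame of $\widetilde\cE_{p_i}$. So the flag extends, and its $j$th graded piece is twisted by $-D$ exactly when $j\notin J_i$.

The line bundles $\det R\Gamma$ and $\det\cE_{p_1}$ are twisted by $-\chi(E'')D$ and $-r''D$. Since $\chi(E'')+r''(g-1)=d''$, the total twist of $\cL_{k,\lambda}$ is $(kd''+\sum_i\sum_{j\notin J_i}\lambda_{ij})D=-wD$.
\end{proof}

The next statement is of a well-known kind, see \cite{Te}. We include the argument because in genus one the unstable locus can contain a divisor.

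\begin{prop}\label{prop:extend}
For $k>0$, every section $s$ of $\cL_{k,k\mu}$ over $\cP^\mu$ extends to $\cP$, and the extension vanishes outside $\cP^\mu$.
\end{prop}

\begin{proof}
Let $\cE$ be a family over $\C[[t]]$ with semistable generic fibre and unstable special fibre. Modify it repeatedly along the maximal destabilising subbundle of the special fibre. By Langton's theorem \cite{La}, in its parabolic form \cite[\S3]{MS}, we reach a semistable family $\cE'$ after finitely many steps. Each step has $w>0$ in Lemma \ref{lem:mod}, so
\[
s\in\cL_{k,k\mu}(\cE')\subset t\,\cL_{k,k\mu}(\cE).
\]
As $\cP$ is smooth and $\cP^\mu$ is dense, this proves both assertions.
\end{proof}

\section{A universal family}

In this section and the next two, $\deg\xi=1-ng$. We construct a family of parabolic bundles over $Y$, and show that it contains an open substack of $\cP$. The complement has at most one divisorial component, which we reach by arcs through $\Sigma$.

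\subsection{The universal extension}
Let $q_1,q_2$ be the projections of $X\times X$ and $\delta$ the diagonal. The Picard bundle $\cU=R^1q_{2*}(q_1^*\xi(-\delta))$ has fibres $\cU_y=H^1(X,\xi(-y))$, and sits in an exact sequence
\[
0\to\xi\to\cU\to H\otimes\cO_X\to0,
\]
whose surjection at $p_i$ is $\pi_i$. For $W\subset H$, let $E_W\subset\cU$ be the preimage of $W\otimes\cO_X$. Its fibre at $p_i$ is $\pi_i^{-1}(W)$, so we obtain a morphism $Y\to\cP$. Up to constant lines, $\det R\Gamma(E_W)=(\det W)^{1-g}$ and $\det(E_W)_{p_1}=\det W$. Therefore
\begin{equation}\label{eq:pullback}
\cL_{k,\lambda}|_Y=\cO_Y(\lambda),
\end{equation}
compatibly with tensor products. For $x\in X$, let $e_x\in H$ be the class of a principal part with a simple pole at $x$. It spans the kernel of $H^1(\xi)\to H^1(\xi(x))$.

\begin{lem}\label{lem:U}
\leavevmode
\begin{enumerate}
\item An extension $0\to\xi\to E\to\cO_X^{n-1}\to0$ whose $n-1$ classes in $H$ are independent has a unique map to $\cU$ extending the identity of $\xi$. This map is an isomorphism onto some $E_W$. The same holds in families.
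\item For each $x\in X$, the bundle $\cU$ has a unique subsheaf $A_x\cong\cO_X(-x)$. It is a subbundle, it varies algebraically with $x$, and its fibre at $p_i$ is the image of $x$ in $\PP(H_i)$. It lies in $E_W$ if and only if $e_x\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $q_{1*}\cO(-\delta)=0$ and $R^1q_{1*}\cO(-\delta)=H^1(\cO_X)\otimes\cO_X$. The two Leray spectral sequences give
\[
H^0(\cU)=H^1(X\times X,q_1^*\xi(-\delta))=H^0(\xi)\otimes H^1(\cO_X)=0 .
\]
So the coboundary $H\to H^1(\xi)$ is bijective, and $\cU$ is a universal extension. Together with $H^0(\xi)=0$ this gives (1).

Since $h^0(\cO_X(x))=1$, we get
\[
h^0(\cU(x))=h^0(\xi(x))+\dim\ker\bigl(H^1(\xi)\to H^1(\xi(x))\bigr)=1 .
\]
So $A_x$ exists, is unique and varies algebraically. Apply $q_{2*}$ to the sequence
\[
0\to q_1^*\xi(-\delta)\to q_1^*(\xi(x))(-\delta)\to\cO_{\{x\}\times X}(-x)\to0 .
\]
The coboundary $\cO_X(-x)\to\cU$ is injective on the fibre at every $y$, because $H^0(\xi(x-y))=0$. Its image there is the kernel of $H^1(\xi(-y))\to H^1(\xi(x-y))$. For $y=p_i$ this is the image of $x$ in $\PP(H_i)$, by Serre duality. For $y\ne x$ it projects onto $\C e_x\subset H$. This proves (2).
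\end{proof}

\begin{prop}\label{prop:Sigma}
A point of $Y$ lies in $\Sigma$ if and only if, for some $x\in X$, the bundle $A_x$ lies in $E_W$ and has fibre $V_{i1}$ at every $p_i$. The variety $\Sigma$ is smooth and irreducible, of codimension $(n+1)(g-1)+m(n-1)-1$. Unless $(g,n,m)=(1,2,1)$, the point $x$ is given by a morphism $\Sigma\to X$.
\end{prop}

\begin{proof}
The variety $\Gamma=\{(x,W):e_x\in W\}$ is a Grassmann bundle over $X$ if $g\ge2$, since then $e_x\ne0$. It equals $X$ if $g=1$. In both cases it has codimension $(n+1)(g-1)$ in $X\times\Gr(n-1,H)$. Let $\Sigma'\subset X\times Y$ be defined by $e_x\in W$ and $V_{i1}=(A_x)_{p_i}$ for all $i$. It is a flag bundle over $\Gamma$. So it is smooth and irreducible, of codimension $(n+1)(g-1)+m(n-1)$.

For $x\notin\{p_i\}$, the condition $V_{11}=(A_x)_{p_1}$ already implies $e_x\in W$. Hence $\Sigma'$ projects onto $\Sigma$. This projection is an isomorphism as soon as $X\to\prod_i\PP(H_i)$ is a closed embedding. The linear systems involved have degree $2g-2+ng$, so they are very ample if $ng\ge3$. If $ng=2$ and $m\ge2$, they are inequivalent pencils of degree $2$, and no subscheme of length $2$ is contracted by two of them. In the remaining case, $\Sigma=Y=\PP^1$.
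\end{proof}

\subsection{The bundles missed by the family}
Let $\Delta\subset\cP$ be the closed locus where $\Hom(E,\cO_X(-x))\ne0$ for some $x\in X$. Put $\cP^\circ=\cP\setminus\Delta$, and let $Y^\circ\subset Y$ be its preimage. Note that $\chi(E^*)=n-1$.

\begin{prop}\label{prop:open}
The family on $Y$ gives an isomorphism $Y^\circ\times B\mathbb G_m\cong\cP^\circ$.
\end{prop}

\begin{proof}
Let $E\in\cP^\circ$. The evaluation map $H^0(E^*)\otimes\cO_X\to E^*$ is injective on every fibre. As $E^*$ is not trivial, $h^0(E^*)\le n-1$. Thus $h^0(E^*)=n-1$ and $H^1(E^*)=0$, and we have a canonical exact sequence
\[
0\to\xi'\to E\to H^0(E^*)^*\otimes\cO_X\to0,\qquad\xi'\cong\xi .
\]
Its classes are independent. Otherwise $\cO_X$ would be a direct summand of $E$, and $H^1(E^*)\ne0$. By Lemma \ref{lem:U}(1), an isomorphism $\xi'\cong\xi$ determines an isomorphism $E\cong E_W$, hence a point of $Y^\circ$. Another choice changes this isomorphism by a scalar and gives the same point. Since $H^1(E^*)=0$, the construction works in families, and it provides the inverse morphism.
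\end{proof}

For $e\ge1$, let $\cZ_e$ be the stack of triples $(E,D,E')$, where $E\in\cP$, $D$ is an effective divisor of degree $e$ on $X$, and $E'\subset E$ is a subbundle with $E/E'\cong\cO_X(-D)$. The images of the $\cZ_e$ cover $\Delta$. Let $\Delta_1$ be the closure of the image of $\cZ_1$.

\begin{lem}\label{lem:Delta}
The stack $\cZ_1$ is irreducible and $\cP^\circ$ is not empty. Any prime divisor of $\cP$ contained in $\Delta$ equals $\Delta_1$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:dim} with $r''=1$ and $d''=-e$, and make the base change from the Picard variety to $\operatorname{Sym}^eX$. The flags are unrestricted, so the type with $N=0$ is dense. We find that $\cZ_e$ is irreducible and
\[
\dim\cZ_e-\dim\cP=(ng-1-ne)-(n-1)(g-1)+(e-g)=-1-(n-1)(e-1).
\]
Locally on $\cP$ only finitely many $e$ occur, and the lemma follows.
\end{proof}

\subsection{Arcs through the boundary}
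We first describe a general member of $\cZ_1$. Write it as a surjection $u:E\to\cO_X(-x)$.

\begin{lem}\label{lem:good}
On a dense open substack of $\cZ_1$ the following hold:
\begin{enumerate}
\item $x\notin\{p_1,\dots,p_m\}$, and $u(V_{i1})\ne0$ for all $i$;
\item $H^1(E^*)=0$;
\item $u$ is the first component of a surjection $E\to\cO_X(-x)\oplus\cO_X^{n-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Conditions (1) and (2) are open, and (1) is dense. Given (2), condition (3) can be tested by completing $u$ to any basis of $\Hom(E,\cO_X)$, so it is open too. As $\cZ_1$ is irreducible, it suffices to find one member satisfying (2) and (3).

Put $L=\xi^{-1}(-x)$ and $F=\cO_X(x)\oplus\cO_X^{n-2}$. Since $\deg L=ng-2\ge2g-2$, we have $H^1(L)=0$ for general $x$. Then $h^0(L)=(n-1)g-1=h^1(F)$. Call this number $q$. We need an extension $0\to F\to E^*\to L\to0$ whose coboundary $H^0(L)\to H^1(F)$ is bijective.

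A point $y\in X$ gives an evaluation $\mathrm{ev}_y\in H^0(L)^*$, up to a scalar. A vector $v\in F_y$ gives the class $[v]\in H^1(F)$ of a simple pole at $y$ in the direction $v$. The $\mathrm{ev}_y$ span $H^0(L)^*$, and the $[v]$ span $H^1(F)$ by Serre duality. The pairs $(y,v)$ form an irreducible variety, so $q$ general pairs $(y_l,v_l)$ give bases of both spaces. The sum of the corresponding simple poles of $F\otimes L^{-1}$ defines an extension with coboundary $\sum_l\mathrm{ev}_{y_l}\otimes[v_l]$. This map is bijective.
\end{proof}

\begin{prop}\label{prop:arc}
Let $E_0$ be a general point of $\Delta_1$. There are a neighbourhood $S$ of $0$ in $\mathbb A^1$ and a morphism $\gamma:S\to Y$ with the following properties. We have $\gamma(0)\in\Sigma$ and $\gamma(S\setminus\{0\})\subset Y^\circ$. Moreover, $E_0$ is the special fibre of the family obtained from the pull-back by $\gamma$ by modifying it along a subbundle $A_x$ of its special fibre, which has $J_i=\{1\}$ for all $i$.
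\end{prop}

\begin{proof}
We may assume that $E_0$ satisfies Lemma \ref{lem:good}. It is then an extension
\[
0\to\xi(x)\to E_0\to\cO_X(-x)\oplus\cO_X^{n-2}\to0,
\]
with class in $H^1(\xi(2x))\oplus H^1(\xi(x))^{n-2}$. Lift the components to $w_1,\dots,w_{n-1}\in H$. The images of $w_2,\dots,w_{n-1}$ in $H^1(\xi(x))$ are independent, since $\cO_X$ is not a summand of $E_0$. Also $e_x\ne0$, because $x$ is general. So $e_x,w_2,\dots,w_{n-1}$ are independent.

Represent $w_j$ by a principal part $\omega_j$ supported away from $x$ and the $p_i$. Represent $e_x$ by a simple pole $\omega$ at $x$. We define two families over the $t$-line. In both, local sections are tuples $(\sigma,f_1,\dots,f_{n-1})$, where $\sigma$ is a rational section of $\xi$ and the $f_j$ are regular functions.
\begin{itemize}
\item In $\cG$, the principal part of $\sigma$ is $f_1(\omega+t\omega_1)+\sum_{j\ge2}f_j\omega_j$.
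\item In $\cE$, the principal part of $\sigma$ is $a\omega+\sum_{j\ge1}f_j\omega_j$, with $f_1(x)=ta$.
\end{itemize}
The bundle $\cG_t$ is the extension of $\cO_X^{n-1}$ by $\xi$ with classes $e_x+tw_1,w_2,\dots,w_{n-1}$. The family $\cE$ consists of Hecke modifications at $x$ of a fixed extension of $\cO_X^{n-1}$ by $\xi(x)$. Its fibre at $t=0$ is $E_0$, with $u=f_1$. The map
\[
\theta:\cE\to\cG,\qquad(\sigma,f_1,f_2,\dots,f_{n-1})\mapsto(t\sigma,f_1,tf_2,\dots,tf_{n-1})
\]
identifies $\cE$ with the sheaf of sections of $\cG$ whose restriction to $t=0$ lies in
\[
A=\{(0,f_1,0,\dots,0):f_1(x)=0\}\cong\cO_X(-x).
\]

We now add the flags. The fibres of both families at $p_i$ are $\xi_{p_i}\oplus\C^{n-1}$. Give $\cE$ the constant flags coming from $E_0$. By Lemma \ref{lem:good}(1), the flag at $p_i$ has an adapted basis $v_1,\dots,v_n$ with $f_1(v_1)=1$ and $f_1(v_j)=0$ for $j\ge2$. Let $v=(0,1,0,\dots,0)$, which spans $A_{p_i}$. Then $\theta(v_1)=v+t(v_1-v)$ and $\theta(v_j)=tv_j$ for $j\ge2$. Give $\cG$ the flag defined by the frame $\theta(v_1),v_2,\dots,v_n$. Now $A$ has $J_i=\{1\}$, and $\cE$ with its flags is the modification of $\cG$ along $A$.

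For $t$ near $0$, Lemma \ref{lem:U}(1) shows that $\cG$ is the pull-back of the family on $Y$ by a morphism $\gamma$. We have $A=A_x$ by Lemma \ref{lem:U}(2), and $\gamma(0)\in\Sigma$ by Proposition \ref{prop:Sigma}. After shrinking $S$, we have $H^1(\cG_t^*)=H^1(\cE_t^*)=0$ for $t\ne0$. Then $\Hom(\cG_t,\cO_X)$ is spanned by the $f_j$, whose nonzero linear combinations vanish nowhere. So $\gamma(t)\in Y^\circ$.
\end{proof}

\section{Geometry of the moduli space}

In this section we compute all spaces of theta functions on $Y$ and deduce Theorem \ref{thmA}.

\begin{thm}\label{thm:sections}
Let $k$ and $\lambda_{ij}$ be integers with $\sum\lambda_{ij}=k(ng-1)$, and put $c=\sum_i\lambda_{i1}-k$. If $(g,n,m)=(1,2,1)$, assume $c\le0$. Then pull-back to $Y$ gives an isomorphism
\[
H^0(\cP,\cL_{k,\lambda})\;\cong\;H^0\bigl(Y,\cO_Y(\lambda)\otimes\cI_\Sigma^{\,c}\bigr).
\]
\end{thm}

\begin{proof}
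By \eqref{eq:pullback}, Proposition \ref{prop:open} and Lemma \ref{lem:Delta}, pull-back is an injection into $H^0(Y,\cO_Y(\lambda))$. Observe that a line subbundle of degree $-1$ with all $J_i=\{1\}$ has $w=c$ in Lemma \ref{lem:mod}.

We first show that the pulled-back sections lie in $\cI_\Sigma^{\,c}$. We may assume $c>0$. Let $\beta:\tY\to Y$ be the blow-up, with exceptional divisor $\tS$. By Proposition \ref{prop:Sigma}, the $A_x$ form a subbundle of the pulled-back family over $X\times\tS$. Modifying along it gives a morphism $\phi:\tY\to\cP$ with
\[
\phi^*\cL_{k,\lambda}=\beta^*\cO_Y(\lambda)(-c\tS).
\]
So the pull-back of a section of $\cL_{k,\lambda}$ vanishes to order at least $c$ along $\tS$. As $\Sigma$ is smooth, it lies in $\cI_\Sigma^{\,c}$.

Conversely, let $s$ be a nonzero section of $\cO_Y(\lambda)\otimes\cI_\Sigma^{\,c}$. Scalars act trivially on $\cL_{k,\lambda}$, so by Proposition \ref{prop:open} it defines a section $\bar s$ over $\cP^\circ$. Suppose that $\bar s$ does not extend to the smooth stack $\cP$. By Lemma \ref{lem:Delta}, $\Delta_1$ is then a divisor and $\bar s$ has a pole along it. Choose a general point $E_0\in\Delta_1$ outside the divisor of zeros of $\bar s$. Let $\gamma$ be given by Proposition \ref{prop:arc}, and let $\cE$ be the modified family. The pull-back of $\bar s$ to $\cL_{k,\lambda}(\cE)$ has a pole at $t=0$. On the other hand, it equals $\gamma^*s$ for $t\ne0$. Since $\gamma(0)\in\Sigma$, Lemma \ref{lem:mod} gives
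\[
\gamma^*s\in t^{c}\,\gamma^*\cO_Y(\lambda)=\cL_{k,\lambda}(\cE).
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The assertion on $\Sigma$ is Proposition \ref{prop:Sigma}. If $(g,n,m)=(1,2,1)$, then \eqref{eq:alcove} and \eqref{eq:norm} force $c(\mu)\le0$. So Theorem \ref{thm:sections} applies to $\lambda=k\mu$ in every case, and its isomorphisms respect products. The formula for $M^\mu$ follows from \eqref{eq:git} and Proposition \ref{prop:extend}. By construction, $Y\dashrightarrow M^\mu$ is the classifying map of the family on $Y$. If $\mu$ is interior, a general point of $Y^\circ$ is stable by Corollary \ref{cor:codim}, so the map is birational by Proposition \ref{prop:open}.
\end{proof}

\begin{rem}
Theorem \ref{thmA} includes moduli spaces without parabolic structure. For trivial determinant, take $m=1$, $\xi=\cO_X((1-ng)p_1)$ and $\mu=(g,\dots,g,g-1)$. The theta functions of rank $n$ and level $k$ become the sections of
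\[
(\det V_{1,n-1})^{-k}\otimes(\det V_{1n})^{-k(g-1)}
\]
which vanish to order $k(g-1)$ along $\Sigma$. For $n=g=2$ and $k=1$ these are the quadrics through a sextic curve of genus two in $\PP^4$. They span a space of dimension $4$, in agreement with the classical fact that the moduli space is $\PP^3$.
\end{rem}

\section{Compactifications of the moduli spaces}

In this section we identify $\Sigma$ with a compactifying locus in genus one, and prove Theorem \ref{thmB}.

\begin{prop}\label{prop:chambers}
Let $g=1$ and let $\mu$ be interior.
\begin{enumerate}
\item If $c(\mu)<0$, every point of $Y$ is stable and $Y\to M^\mu$ is an isomorphism.
\item Let $\mu^0$ be interior with $c(\mu^0)=0$. If $\mu$ is close to $\mu^0$ and $c(\mu)>0$, then the $\mu$-unstable points of $Y$ are those of $\Sigma$, and $M^\mu\cong\tY$.
\end{enumerate}
Such weights $\mu^0$ exist whenever $m(n-1)\ge2$.
\end{prop}

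\begin{proof}
All points of $Y$ have the same underlying bundle $\cU$, so $Y^\circ=Y$. Thus $\cU$ is the general bundle with determinant $\xi$. It is semistable by Corollary \ref{cor:codim}, applied to equal weights. Its slope is $-1+1/n$, so a subbundle $E'$ of rank $0<r<n$ has degree at most $-r$. Hence $\pardeg E'\le rc(\mu)$. Equality holds exactly when $r=1$, $\deg E'=-1$ and all $J_i=\{1\}$.

If $c(\mu)<0$, all points of $Y$ are therefore stable. Then $Y\to M^\mu$ is an open immersion with projective source, which proves (1). Every line bundle of degree $-1$ is some $\cO_X(-x)$, so the equality case gives the first claim of (2). For $\mu$ as in (2), the $\mathbb Q$-divisor $\beta^*\cO_Y(\mu)-c(\mu)\tS$ is ample, and Theorem \ref{thmA} gives $M^\mu\cong\tY$. Finally, on interior weights $c$ takes every rational value strictly between $-1/n$ and $(m(n-1)-1)/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
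Suppose that $\Sigma$ is a divisor. By Theorem \ref{thmA}, $M^\mu$ is the model of the class $\cO_Y(\mu)-\max(c(\mu),0)\Sigma$ on $Y$. This class is ample if $c(\mu)\le0$. Assume $c(\mu)>0$. For $(n,m)=(3,1)$, the divisor $\Sigma$ has bidegree $(3,0)$, and the class has bidegree $(1-\mu_{11}+\mu_{13},\ \mu_{12}-\mu_{13})$. For $(n,m)=(2,2)$, it has bidegree $(2,2)$, and the class has bidegree $(1-\mu_{21}+\mu_{22},\ 1-\mu_{11}+\mu_{12})$. Both classes are ample. So $Y\dashrightarrow M^\mu$ is an isomorphism for every interior $\mu$, and $\Psi$ is an isomorphism.

If $(g,n,m)=(1,2,1)$, all interior weights have the same stable objects by Proposition \ref{prop:chambers}(1), and there is nothing to prove.

Suppose now that $\Sigma$ has codimension at least $2$ and that $\Psi$ is an isomorphism. Let $U$ be the locus of objects stable for both weights. We claim that $M^\mu\setminus U$ has codimension at least $2$. For $g\ge2$ this is Corollary \ref{cor:codim}. For $g=1$, suppose that it contains a prime divisor $D$. The objects of $D$ are $\nu$-unstable and those of $\Psi(D)$ are $\nu$-stable, so $D$ and $\Psi(D)$ define distinct prime divisors of $\cP$. They have the same image under the birational maps from $M^\mu$ and $M^\nu$ to $Y$. But distinct prime divisors meeting $\cP^\circ$ map to distinct divisors of $Y$, while $\Delta_1$ maps into $\Sigma$ by Proposition \ref{prop:arc}. This contradiction proves the claim.

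The universal bundles of $M^\mu$ and $M^\nu$ agree over $X\times U$. By the claim and Hartogs' theorem, they correspond under $\Psi$ everywhere. So do the flags, since they agree on a dense open set. Hence $\mu$ and $\nu$ have the same stable objects, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
The first assertion is Proposition \ref{prop:chambers}. Every line bundle on $\tY$ has the form $D=\beta^*\cO_Y(\lambda)(-c\tS)$. The integer
\[
k=\sum_{i,j}(\lambda_{i1}-\lambda_{ij})-nc
\]
depends only on $D$. In genus one $\det V_{1n}$ is trivial, so we may add a constant to the first row of $\lambda$ and arrange that $\sum_i\lambda_{i1}=k+c$. Then $\sum\lambda_{ij}=k(n-1)$, and Theorem \ref{thm:sections} gives $H^0(\tY,D)=H^0(\cP,\cL_{k,\lambda})$.

Suppose that $D$ is effective and nonzero. Varying a single subspace $V_{ij}$ gives projective lines which cover $\cP$, and $\cL_{k,\lambda}$ has degree $\lambda_{ij}-\lambda_{i,j+1}$ on them. So these numbers are nonnegative. The same argument after a Hecke modification gives $\lambda_{in}+k\ge\lambda_{i1}$. Hence $k\ge0$. If $k=0$, the rows of $\lambda$ are constant and $c=0$, so $D$ is trivial. Thus $k>0$, the weights $\mu=\lambda/k$ satisfy \eqref{eq:alcove} and \eqref{eq:norm}, and the model of $D$ is $M^\mu$ by Theorem \ref{thmA}.

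Conversely, given $\mu$, take $k>0$ sufficiently divisible, $\lambda=k\mu$ and $c=kc(\mu)$. Then $D$ is nontrivial because $k\ne0$. It is effective, with model $M^\mu$, by Theorem \ref{thmA}.
\end{proof}

\section{Tu's map}

In this section we prove Theorem \ref{thmC}. So $g=1$, the determinant has degree $d$, $h=\gcd(n,d)\ge2$, and $\mu$ is generic. We put $n'=n/h$ and label stability conditions by their centred weights. For a subbundle of rank $r$,
\[
\pardeg E'=\Bigl(\deg E'-\frac{rd}n\Bigr)+\wt(E'),\qquad\wt(E')=\sum_i\sum_{j\in J_i}\alpha_{ij}.
\]

\subsection{Parabolic stability and semistability of the bundle}
Let $b_r$ be the left side of \eqref{eq:star}, so that $-b_{n-r}\le\wt(E')\le b_r$.

\begin{lem}\label{lem:small}
Assume \eqref{eq:star}. An object of $\cP$ is $\alpha$-semistable if and only if $E$ is semistable and $\wt(E')\le0$ for all subbundles $E'$ of slope $d/n$.
\end{lem}

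\begin{proof}
If $\deg E'-rd/n$ is negative, it is at most $-\langle rd/n\rangle$, so $\pardeg E'<0$. If it is positive, it is at least $\langle(n-r)d/n\rangle$, so $\pardeg E'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
If \eqref{eq:star} holds, $\Pi$ is a morphism by Lemma \ref{lem:small}. Conversely, suppose that $\Pi$ extends to a morphism. By Lemma \ref{lem:dim}, the locus where $E$ is unstable has codimension at least $h\ge2$, because $r''d'-r'd''=nd'-r'd$ is a positive multiple of $h$ for a destabilising subbundle. Let $\Theta$ be a theta line bundle for the centred weights $0$ which descends to $\cO(l)$ on $\PP^{h-1}$, with $l>0$. By the codimension bound, $\Theta\cong\Pi^*\cO(l)$ on all of $M^\alpha$. So the sections coming from $\PP^{h-1}$ have no common zero on $M^\alpha$. By Proposition \ref{prop:extend} they vanish wherever $E$ is unstable. Hence every $\alpha$-stable object has $E$ semistable.

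By convexity, every $\alpha$-stable object is then $t\alpha$-stable for rational $0<t\le1$. The resulting open immersion $M^\alpha\to M^{t\alpha}$ has projective source, so it is onto. Therefore there are no strictly $t\alpha$-semistable objects.

If \eqref{eq:star} fails, then $tb_r=\langle rd/n\rangle$ for some $r$ and some such $t$. Choose $E'$ of rank $r$ and degree $rd/n-\langle rd/n\rangle$, semistable for the first $r$ weights of $t\alpha$ at each point. Choose $E''$ of rank $n-r$ and complementary determinant, semistable for the remaining weights. Both exist by Corollary \ref{cor:codim}, or trivially in rank one. They have the same parabolic slope, so $E'\oplus E''$ is strictly $t\alpha$-semistable. This is a contradiction.
\end{proof}

\subsection{A local model}\label{sec:local}
Assume \eqref{eq:star}. The determinant identifies the moduli space of stable bundles of rank $n'$ and degree $d/h$ with a curve $X'\cong X$ \cite{At}. Let $\mathcal K$ be a universal bundle on $X'\times X$. The Fourier--Mukai functor with kernel $\mathcal K$ is an equivalence, compatible with families, from torsion sheaves $T$ on $X'$ to semistable bundles $E$ of slope $d/n$ (see \cite{HP}). Tu's map sends $E$ to the support cycle of $T$, and $E_{p_i}=H^0(T\otimes\mathcal K|_{X'\times p_i})$.

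Fix a divisor $D_0\in\PP^{h-1}$, and let $U\subset X'$ be a union of small disjoint discs around its points. Choose a holomorphic embedding $z:U\to\C$ such that $dz$ is the restriction of a global $1$-form and the values of $z$ on $D_0$, with multiplicities, sum to zero. Trivialise each $\mathcal K|_{U\times p_i}$. Near $D_0$, a sheaf $T$ with a basis of $H^0(T)$ is the same as a matrix $Z\in\mathfrak{sl}_h$, the multiplication by $z$, with spectrum near $z(D_0)$. We have $E_{p_i}=\C^h\otimes\C^{n'}$. The subbundles of slope $d/n$ correspond to the $Z$-invariant subspaces $R\subset\C^h$, and have fibres $R\otimes\C^{n'}$.

Let $\Omega\subset\mathfrak{sl}_h\times\Fl(\C^h\otimes\C^{n'})^m$ be the Zariski open set where $\wt(R\otimes\C^{n'})\le0$ for all $Z$-invariant $R$. Let $\chi:\mathfrak{sl}_h\to\C^{h-1}$ be the characteristic polynomial. By Lemma \ref{lem:small}, and because stable objects are simple, over a neighbourhood of $D_0$ the set $\Omega$ is a principal $\mathrm{PGL}_h$-bundle over $M^\alpha$, and $\Pi$ is induced by $\chi$.

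\begin{proof}[Proof of Theorem \ref{thmC}(2)]
By Kostant \cite{Ko}, $\chi$ is flat and its fibres are irreducible normal complete intersections. The map $\Pi$ is dominant and proper, so its fibres are not empty. The first assertion follows from the local model.

If $D_0$ is reduced, we can take $Z$ diagonal with distinct entries. Its invariant subspaces are the coordinate subspaces. The condition defining $\Omega$ is then independent of $Z$, and it is the Hilbert--Mumford criterion for the diagonal torus. This gives local triviality with the stated fibre.

The last assertion uses the elliptic Grothendieck--Springer construction, as in \cite{BN}. Let $\widehat M\to M^\alpha$ be the projective scheme of Jordan--H\"older filtrations of $E$. The ordered factors define a map from $\widehat M$ to the space $X^{h-1}$ of ordered divisors of the linear system. In the local model, this replaces $\chi$ by the map sending a matrix with an invariant flag to its ordered eigenvalues. That map is smooth, and its fibres resolve those of $\chi$ \cite{Sl}. So $\widehat M\to X^{h-1}$ is smooth, and its fibres resolve those of $\Pi$.
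\end{proof}

\subsection{The chambers where Tu's map is a fibre bundle}
We construct semistable flags from Hermitian matrices, following Klyachko \cite{Kl}.

\begin{lem}\label{lem:herm}
Suppose that $n'\ge2$, or that $n'=1$ and \eqref{eq:flag} fails for every $i$. Then there are Hermitian operators $B_i$ on $\C^h\otimes\C^{n'}$ with eigenvalues $\alpha_{i1},\dots,\alpha_{in}$, and an orthogonal decomposition of $\C^h$ into a plane and $h-2$ lines, with the following property. The partial trace $B$ of $\sum B_i$ over $\C^{n'}$ vanishes, as a Hermitian form, on each summand.
\end{lem}

\begin{proof}
Let $n'\ge2$, and let $\zeta$ be a primitive $h$th root of unity. Let $(e_j)_{1\le j\le h}$ and $(e'_b)_{b\in\Z/n'}$ be the standard bases. Take all $B_i$ diagonal in the orthonormal basis
\[
h^{-1/2}\sum_{j=1}^h\zeta^{aj}\,e_j\otimes e'_{b+j}\qquad(a\in\Z/h,\ b\in\Z/n').
\]
The partial trace of the projector onto any of these vectors has diagonal entries $1/h$ and $(1,2)$-entry $0$. Since each $B_i$ is traceless, $B$ has zero diagonal and zero $(1,2)$-entry, as required.

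Let $n'=1$, and let $\epsilon_1\ge\dots\ge\epsilon_n$ be the eigenvalues of $B=\sum B_i$. We first achieve $\epsilon_2\ge0$. Take the top two eigenvectors of all the $B_i$ in a common plane. There $B_i$ is the sum of the scalar $s_i=(\alpha_{i1}+\alpha_{i2})/2\ge0$ and a traceless part. The latter is an arbitrary vector $\vec a_i\in\mathbb R^3$ of length $(\alpha_{i1}-\alpha_{i2})/2$. The smaller eigenvalue of $B$ on this plane is $\sum s_i-|\sum\vec a_i|$. If no length exceeds the sum of the others, we can make $\sum\vec a_i=0$. If the $i$th does, we can make the eigenvalue equal to $\alpha_{i2}+\sum_{l\ne i}\alpha_{l1}$, which is nonnegative by hypothesis. In both cases $\epsilon_2\ge0$. For $n=2$ this means $B=0$, and we are done.

Let $n\ge3$. By symmetry, another choice of the $B_i$ gives $\epsilon_{n-1}\le0$. The closed sets $\{\epsilon_2\ge0\}$ and $\{\epsilon_{n-1}\le0\}$ cover the connected space of tuples $(B_i)$, so they meet. Take a tuple in both, and an orthonormal eigenbasis $u_1,\dots,u_n$ of $B$. There is a nonzero isotropic vector in the span of $u_1,u_n$, and another in the span of $u_2,u_{n-1}$. They span a plane on which the form $B$ vanishes. On the orthogonal complement the form is traceless, so it has an orthonormal basis of isotropic vectors.
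\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(3)]
Suppose that $n$ divides $d$ and that \eqref{eq:flag} holds. After a twist the determinant is trivial. Dualising exchanges the two inequalities, so we may assume that the first holds, with $i=1$. Apply $n-1$ Hecke modifications at $p_1$. The degree becomes $1-n$, and the weights at $p_1$ become $(\alpha_{12}+1,\dots,\alpha_{1n}+1,\alpha_{11})$. For the new weights $c=\alpha_{12}+\sum_{l\ne1}\alpha_{l1}<0$. So $M^\alpha\cong Y=\Fl_n^m$ by Proposition \ref{prop:chambers}.

One more Hecke modification recovers the original bundle:
\[
E(-p_1)=\ker(\cU\to H_1/V_{1,n-1}).
\]
This sheaf contains $A_x$ whenever the image of $x$ lies on the hyperplane $\PP(V_{1,n-1})$. A general hyperplane cuts $X$ in distinct points $x_1,\dots,x_n$, and then $E\cong\bigoplus_j\cO_X(p_1-x_j)$. Hence $\Pi$ is the projection of $Y$ to the space $\PP^{n-1}$ of hyperplanes $V_{1,n-1}$. The tautological bundle of hyperplanes is $\Omega^1_{\PP^{n-1}}(1)$, whose flag bundle is $\Fl(T\PP^{n-1})$. This proves the first assertion.

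In the other cases, assume that $\Pi$ is a morphism and apply Lemma \ref{lem:herm}. Let $D_0\in\check X$ consist of $h-1$ distinct points, one of them double. Let $Z$ be diagonalisable with spectrum $z(D_0)$, with eigenspaces the summands given by the lemma. Let $V_{ij}$ be spanned by the top $j$ eigenvectors of $B_i$.

A $Z$-invariant subspace $R$ is an orthogonal sum of subspaces of the summands, so the form $B$ has trace zero on $R$. For each $i$, the space $R\otimes\C^{n'}$ has an orthonormal basis $(u_j)_{j\in J_i}$ with $u_j\in V_{ij}$, and $(B_iu_j,u_j)\ge\alpha_{ij}$. Summing over $i$ and $j$ gives $\wt(R\otimes\C^{n'})\le0$. So $(Z,(V_{ij}))\in\Omega$.

The matrix $Z$ is not regular, so the differential of $\chi$ at $Z$ is not surjective \cite{Ko}. Thus $D_0$ is a critical value of $\Pi$. Such divisors are dense in $\check X$, and the set of critical values is closed because $\Pi$ is proper. As $\Pi$ is flat, every fibre over $\check X$ is singular.
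\end{proof}

\begin{rem}\label{rem:cover}
Let $m=1$ and $n\ge3$, let $n$ divide $d$, and assume \eqref{eq:flag}. The compactifying locus $\Sigma$ of Proposition \ref{prop:chambers} consists of the flags whose point lies on the elliptic normal curve $X\subset\PP(H_1)$. By the proof above, $\Pi|_\Sigma$ factors as an $\Fl_{n-2}$-bundle over the variety of pairs $(x,D)$ with $x\in D$, followed by a cover of $\PP^{n-1}$ of degree $n$ branched along $\check X$. For $n=3$ this is the triple cover of \cite{AKL}, branched along the dual sextic.
\end{rem}

\end{document}
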